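\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example}{\textbf{Example}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\pM}{{\partial M}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\supp}{supp}

\title[Completeness of boundary traces by a contour shift]
{Completeness of boundary traces of eigenfunctions by a contour shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Han, Hassell, Hezari and Zelditch
that the boundary traces of Dirichlet eigenfunctions in a frequency window
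of bounded width are asymptotically complete. The wave equation is not
used. The spectral sum is a contour integral of the Dirichlet-to-Neumann
map, and moving the contour removes the part of this map that comes from
outside a collar of the boundary. The same argument gives a full asymptotic
expansion, the Neumann case, and the semiclassical form of the theorem.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $(M,g)$ be a smooth compact connected Riemannian manifold of dimension
$n$ with nonempty smooth boundary, and let
$\Delta=-\operatorname{div}\nabla$. Fix real orthonormal eigenbases
$\{u_j\}$ and $\{v_j\}$ for the Dirichlet and Neumann Laplacians $\Delta_D$
and $\Delta_N$, with eigenvalues $\lambda_j^2$ and $\mu_j^2$, where
$\lambda_j>0$ and $\mu_j\ge0$. Their boundary traces are
$$\psi_j=d_nu_j,\qquad \omega_j=v_j|_{\pM},$$
where $d_n$ is the outward normal derivative at $\pM$. For
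$\rho\in\mathcal S(\R)$ and $\phi\in C^\infty(\pM)$, put
$$
K^D_\lambda\phi=\frac\pi2\sum_j\rho(\lambda-\lambda_j)\lambda_j^{-2}
\langle\phi,\psi_j\rangle\psi_j,\qquad
K^N_\lambda\phi=\frac\pi2\sum_j\rho(\lambda-\mu_j)
\langle\phi,\omega_j\rangle\omega_j,
$$
with inner products in $L^2(\pM)$. We write
$\hat\rho(t)=\int e^{-it\mu}\rho(\mu)\,d\mu$. Let $r$ be the distance to
$\pM$, and fix $\delta>0$ such that the normal exponential map is a
diffeomorphism from $[0,\delta)\times\pM$ onto the collar $\{r<\delta\}$.

Our subject is the following identity. It was found by B\"acker,
F\"urstberger, Schubert and Steiner \cite{BFSS}, and proved by Han, Hassell,
Hezari and Zelditch \cite[Theorem 1]{HHHZ}.

\begin{theorem}[Completeness of Dirichlet traces]\label{thm:D}
Suppose that $\hat\rho\in C_c^\infty((-\delta,\delta))$ equals $1$ near
$0$. Then every $\phi\in C^\infty(\pM)$ satisfies
\begin{equation}\label{eq:main}
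\phi=\lim_{\lambda\to\infty}\frac\pi2\sum_j\rho(\lambda-\lambda_j)
\lambda_j^{-2}\langle\phi,\psi_j\rangle\psi_j .
\end{equation}
The series and the limit converge in $C^\infty(\pM)$, and in particular at
each point.
\end{theorem}

The proof gives an expansion of $K^D_\lambda\phi$ to all orders in
$\lambda^{-2}$. It begins
\begin{equation}\label{eq:second}
\begin{gathered}
K^D_\lambda\phi=\phi-\tfrac12\lambda^{-2}(\Delta_{\pM}+q)\phi
+O(\lambda^{-4}),\\
q=\tfrac14(n-1)^2H^2-\tfrac12|\II|^2-\tfrac12\Ric(\nu,\nu),
\end{gathered}
\end{equation}
where $\nu$, $\II$ and $H$ are the unit normal, second fundamental form and
mean curvature of $\pM$. Unless a norm is specified, remainders on $\pM$
are estimated in every $C^l(\pM)$. There is a parallel result for Neumann
traces, as in \cite[Proposition 2]{HHHZ}.

\begin{proposition}[Completeness of Neumann traces]\label{prop:N}
For $\rho$ and $\phi$ as in Theorem~\ref{thm:D}, $K^N_\lambda\phi$ has an
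expansion to all orders in $\lambda^{-2}$, and
$$K^N_\lambda\phi=\phi+\tfrac12\lambda^{-2}
\big(\Delta_{\pM}+q-\tfrac12(n-1)^2H^2\big)\phi+O(\lambda^{-4}).$$
\end{proposition}

Both results are proved in Section~\ref{sec:classical}. The idea is as
follows. Solve $(\Delta+s^2)u=0$ with $u|_{\pM}=\phi$. By the residue
theorem, $K^D_\lambda\phi$ is, up to $O(\lambda^{-\infty})$, an average of
$s^{-1}d_nu$ along the line $\re s=1$. Near the boundary one expects
$u\approx e^{-sr}\phi$, for which $s^{-1}d_nu=\phi$. This approximation
ignores the wave that returns from the interior, which is not small on the
line. That wave is, however, holomorphic in $s$ and decays exponentially
as $\re s\to\infty$, so its average is exactly zero.

In Section~\ref{sec:semiclassical} we replace normal rays by oblique ones
and recover the semiclassical statement \cite[Theorem 3]{HHHZ}. That
section is not needed for Theorem~\ref{thm:D}.

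\begin{theorem}\label{thm:sc}
Fix $\varepsilon_1>0$, and suppose that $\hat\rho$ equals $1$ near $0$ and
is supported in a small enough interval, depending on $\varepsilon_1$. If
$A_h$ is a semiclassical pseudodifferential operator on $\pM$ with
microsupport in $\{|\eta|<1-\varepsilon_1\}$, then the following are also
semiclassical pseudodifferential operators:
\begin{enumerate}[(i)]
\item $K^D_{1/h}A_h$ and $A_hK^D_{1/h}$, with principal symbol
$(1-|\eta|^2)^{1/2}\sigma(A)$;
\item $K^N_{1/h}A_h$ and $A_hK^N_{1/h}$, with principal symbol
$(1-|\eta|^2)^{-1/2}\sigma(A)$.
\end{enumerate}
\end{theorem}

\begin{remark}
For a Euclidean domain, the Gauss equation gives
$q=-\frac14(n-1)^2H^2+\frac12(n-1)(n-2)K$, where $K$ is the normalized
scalar curvature of $\pM$. This is the coefficient displayed in the arXiv
version of \cite{HHHZ}, whose numbering we follow. On a curved manifold the
ambient curvature also enters; see the hemisphere example below.
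\end{remark}

\subsection{Related mathematical literature}

The derivation in \cite{BFSS} expands a boundary Green function in a series
whose convergence is left open. The proof in \cite[Section 2]{HHHZ} solves
the wave equation with initial data that violate the boundary condition. It
constructs a discontinuous progressing wave, corrects it by Duhamel's
formula, proves a regularity lemma for the correction, identifies the result
with the Dirichlet evolution by an approximation argument, and inverts a
Fourier transform. The proof of Theorem~\ref{thm:sc} in
\cite[Section 3]{HHHZ} rests on the Fourier integral description of the
reflected wave kernel in \cite{HZ}. Jung and Zelditch \cite{JZ} treat the
integrated form of \eqref{eq:main} on surfaces with concave boundary, using
propagation of singularities.

We keep two things from \cite{HHHZ}: the harmonic extension of $\phi$, and
the transport equations of geometric optics (see \cite{L}) along the
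normals. The rest is replaced by Cauchy's theorem and a crude resolvent
bound. Every function in the argument is smooth, and no evolution problem
has to be solved. We do not discuss the results of \cite{HHHZ} on interior
hypersurfaces or Kuznecov sums.

The tools are classical. Recovering a spectral measure from the
Dirichlet-to-Neumann map is the Weyl--Titchmarsh method \cite{Ti}; for
boundary traces in higher dimensions see \cite{NSU}. In one dimension,
Simon \cite{Si} showed that this map is determined by the potential near the
endpoint, up to an exponentially small error. The estimate closest to ours
is due to Vodev \cite[Section 4]{V}, who approximates the map at complex
frequency with two errors, one of arbitrarily high order and one
exponentially small in the distance from the real frequencies. The point
here is that the window $\rho$ annihilates an error of the second kind.

\section{Proofs of Theorem~\ref{thm:D} and Proposition~\ref{prop:N}}
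\label{sec:classical}

We use two standard facts. Choose $\epsilon<\epsilon'<\delta$ with
$\supp\hat\rho\subset[-\epsilon,\epsilon]$. The first fact is the
Paley--Wiener bound: $\rho$ is entire, and
\begin{equation}\label{eq:PW}
|\rho(z)|\le C_p(1+|z|)^{-p}e^{\epsilon|\im z|}\qquad\text{for all }p.
\end{equation}

The second is elliptic regularity \cite[Chapter 5]{Ta}. Let $\|\cdot\|_k$
be the norm of $H^k(M)$, with $k\ge0$ always even, and let $B\in\{D,N\}$.
If $f$ is in the domain of $\Delta_B$ and $\Delta f\in H^k$, then
$\|f\|_{k+2}\le C_k(\|\Delta f\|_k+\|f\|_0)$. For $\re s\ge1$ and real
$\mu$ we have $|s^2+\mu^2|=|s+i\mu||s-i\mu|\ge1$. So
$R_B(s)=(\Delta_B+s^2)^{-1}$ has norm at most $1$ on $L^2$, and induction
on $k$, using $\Delta R_B=1-s^2R_B$, gives
\begin{equation}\label{eq:res}
\|R_B(s)f\|_k\le C_k|s|^k\|f\|_k\qquad(\re s\ge1).
\end{equation}
By the resolvent identity, $R_B(s)$ is holomorphic as an operator on $H^k$.
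The same induction gives, for any function $\theta$,
\begin{equation}\label{eq:mult}
\|\theta(\sqrt{\Delta_B})f\|_k\le
C_k\sup_{\mu\ge0}\,(1+\mu)^k|\theta(\mu)|\;\|f\|_0 .
\end{equation}
By Sobolev embedding, $\|f\|_k$ controls the $C^l(\pM)$ norms of $f|_{\pM}$
and $d_nf$ when $k>l+1+n/2$.

\subsection{Proof of Theorem~\ref{thm:D}}

Let $\lambda\ge1$. For a continuous function $F(s)$ of polynomial growth,
with values in a Banach space, define the average
\begin{equation}\label{eq:I}
\begin{aligned}
I_\lambda[F]&=\frac12\int_{\re s=1}
\big(\rho(\lambda+is)+\rho(\lambda-is)\big)F(s)\,|ds|\\
&=\frac12\sum_\pm\int_{\re\zeta=1}\rho(\pm i\zeta)\,
F(\zeta\pm i\lambda)\,|d\zeta| .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:I}\hfill
\begin{enumerate}[(i)]
\item $I_\lambda[1]=1$, and
$I_\lambda\big[\frac{s}{s^2+\mu^2}\big]
=\frac\pi2\big(\rho(\lambda-\mu)+\rho(\lambda+\mu)\big)$ for $\mu\ge0$.
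\item If $\|F(s)\|\le|s|^p$ on $\re s=1$, with $p\in\R$, then
$\|I_\lambda[F]\|\le C_p\lambda^p$.
\item If $F$ is holomorphic and $O(|s|^pe^{-\epsilon'\re s})$ on
$\re s\ge1$, for some $p$, then $I_\lambda[F]=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Moving the line to the imaginary axis gives $I_\lambda[1]=\int\rho=1$.
For $F=s/(s^2+\mu^2)$ the first integrand in \eqref{eq:I} is odd in $s$.
Its integral $ds$ up the line $\re s=1$ is therefore half of its integral
around the strip $|\re s|<1$. The residues in the strip add up to
$\rho(\lambda-\mu)+\rho(\lambda+\mu)$, and $|ds|=ds/i$.

(ii) For $s=\zeta\pm i\lambda$ on the line, $|s|\le2\lambda|\zeta|$ and
$\lambda\le2|s||\zeta|$. Hence $|s|^p\le(2|\zeta|)^{|p|}\lambda^p$, and
\eqref{eq:PW} applies.

(iii) For fixed $\lambda$, each integrand in the second line of
\eqref{eq:I} is holomorphic and
$O(|\zeta|^{-2}e^{(\epsilon-\epsilon')\re\zeta})$. Move the line to
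$\re\zeta=c$ and let $c\to\infty$.
\end{proof}

\emph{Step 1: the sum is a contour integral.}
Let $w$ be the harmonic extension of $\phi$. Green's formula gives
$\langle\phi,\psi_j\rangle=-\lambda_j^2\langle w,u_j\rangle_M$, so
\begin{equation}\label{eq:Kw}
K^D_\lambda\phi=-\tfrac\pi2\,d_n\,\rho(\lambda-\sqrt{\Delta_D})\,w,
\end{equation}
and the series converges in $C^\infty$ by \eqref{eq:mult}. The function
$u(s)=w-s^2R_D(s)w$ solves $(\Delta+s^2)u=0$ with boundary value $\phi$.
Applying Lemma~\ref{lem:I}(i) to each coefficient in the basis $\{u_j\}$,
we find
$$I_\lambda[s^{-1}u]=\pi\rho(\lambda)w
-\tfrac\pi2\rho(\lambda+\sqrt{\Delta_D})w
-\tfrac\pi2\rho(\lambda-\sqrt{\Delta_D})w .$$
The integral converges in every $H^k$ by \eqref{eq:res}. The first two
terms on the right are $O(\lambda^{-\infty})\|w\|_k$ in $H^k$ by
\eqref{eq:mult}. Therefore
\begin{equation}\label{eq:KD}
K^D_\lambda\phi=I_\lambda[s^{-1}d_nu]+O(\lambda^{-\infty}).
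\end{equation}

\emph{Step 2: an approximate solution.}
On the collar, put $\kappa=-\Delta r$ and $T=2\partial_r+\kappa$. Since
$|\nabla r|=1$,
$$(\Delta+s^2)(e^{-sr}a)=e^{-sr}(s\,Ta+\Delta a).$$
Define smooth functions $a_m$ on the collar by the linear ordinary
differential equations
\begin{equation}\label{eq:transport}
Ta_0=0,\qquad Ta_m=-\Delta a_{m-1}\quad(m\ge1),
\end{equation}
with $a_0=\phi$ and $a_1=a_2=\dots=0$ on $\pM$. Take
$\chi\in C_c^\infty([0,\delta))$ equal to $1$ on $[0,\epsilon']$, fix an
integer $J$, and set
\begin{equation}\label{eq:U}
U(s)=\chi(r)\,e^{-sr}\sum_{m=0}^Js^{-m}a_m .
\end{equation}
The sum telescopes under $\Delta+s^2$, leaving $(\Delta+s^2)U=E_1+E_2$,
where
$$E_1=s^{-J}\chi e^{-sr}\Delta a_J,\qquad
E_2=[\Delta,\chi]\Big(e^{-sr}\sum_{m=0}^Js^{-m}a_m\Big).$$
Both terms are holomorphic in $s$, and $E_2$ is supported in
$\{r\ge\epsilon'\}$. Thus, for $\re s\ge1$,
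\begin{equation}\label{eq:E}
\|E_1\|_k\le C|s|^{k-J},\qquad
\|E_2\|_k\le C|s|^{k+1}e^{-\epsilon'\re s}.
\end{equation}

\emph{Step 3: averaging.}
Since $u$ and $U$ agree on $\pM$, we have $u-U=-R_D(s)(E_1+E_2)$. By
\eqref{eq:res} and \eqref{eq:E}, Lemma~\ref{lem:I}(iii) gives
$I_\lambda[s^{-1}R_DE_2]=0$, and Lemma~\ref{lem:I}(ii) gives
$\|I_\lambda[s^{-1}R_DE_1]\|_k\le C\lambda^{2k-J-1}$. So we may replace $u$
by $U$ in \eqref{eq:KD}. As $d_n=-\partial_r$, the result is
\begin{equation}\label{eq:result}
K^D_\lambda\phi=\phi-\sum_{m=0}^JI_\lambda[s^{-m-1}]\,\partial_ra_m|_{\pM}
+O(\lambda^{2k-J-1})
\end{equation}
in $C^l(\pM)$, for $k>l+1+n/2$. Take $J=2k$. By Lemma~\ref{lem:I}(ii), every
term after $\phi$ is $O(\lambda^{-1})$. This proves
Theorem~\ref{thm:D}.\qed

\begin{example}[An interval]
For $M=[0,1]$, $\phi(0)=1$ and $\phi(1)=0$, the value of $s^{-1}d_nu$ at $0$
is $\coth s=1+O(e^{-2\re s})$. The second term is the echo from the other
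endpoint. Lemma~\ref{lem:I}(iii) removes it, and \eqref{eq:KD} becomes
$\pi\sum_{j\ge1}\rho(\lambda-\pi j)=1+O(\lambda^{-\infty})$.
\end{example}

\subsection{Proof of the expansion \eqref{eq:second}}

So far we have used only $\hat\rho(0)=1$. Since $\hat\rho=1$ near $0$, the
higher moments of $\rho$ vanish. Write $I_\lambda=I^+_\lambda+I^-_\lambda$
for the two terms in the second line of \eqref{eq:I}, with
$s=\zeta\pm i\lambda$ in $I_\lambda^\pm$. We claim that, for every integer
$m$ and polynomial $P$,
\begin{equation}\label{eq:moments}
I^\pm_\lambda[s^{-m}P(\zeta)]=\tfrac12(\pm i\lambda)^{-m}P(0)
+O(\lambda^{-\infty}).
\end{equation}
For $m\le0$ the function $s^{-m}P(\zeta)$ is a polynomial in $\zeta$, and
moving the line to the imaginary axis gives the formula with no error. The
case $m>0$ reduces to this one on taking the $m$th power of
$$s^{-1}=\sum_{j<p}\frac{(-\zeta)^j}{(\pm i\lambda)^{j+1}}
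+O(\lambda^{-p}|\zeta|^p),\qquad\re\zeta=1,$$
with $p$ arbitrarily large.

In particular $I_\lambda[s^{-m}]=\re\,(i\lambda)^{-m}+O(\lambda^{-\infty})$.
As $J$ is arbitrary, \eqref{eq:result} becomes
$$K^D_\lambda\phi\sim\phi+\sum_{m\ge1}(-1)^{m+1}\lambda^{-2m}\,
\partial_ra_{2m-1}|_{\pM}.$$
On $\pM$ we have $\Delta=-\partial_r^2-\kappa\partial_r+\Delta_{\pM}$.
Together with $\partial_ra_0=-\frac12\kappa a_0$, this gives
\begin{equation}\label{eq:a0}
\Delta a_0|_{\pM}=\big(\Delta_{\pM}+\tfrac12\partial_r\kappa
+\tfrac14\kappa^2\big)\phi=(\Delta_{\pM}+q)\phi .
\end{equation}
Here we used $\kappa^2=(n-1)^2H^2$ and the Riccati equation
$\partial_r\kappa=-|\II|^2-\Ric(\nu,\nu)$. Finally
$\partial_ra_1=-\frac12\Delta a_0$ on $\pM$ by \eqref{eq:transport}, which
proves \eqref{eq:second}.\qed

\begin{example}[The unit hemisphere in dimension two]
The boundary is a geodesic, but $q=-\frac12$ because of the Ricci term. So
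$K^D_\lambda1=1+\frac14\lambda^{-2}+O(\lambda^{-4})$. As a check, only the
zonal harmonics of odd degree $\ell$ contribute, with
$\lambda_\ell^2=\ell(\ell+1)$. In terms of Legendre polynomials their
weights are
$(2\ell+1)P_\ell'(0)^2\lambda_\ell^{-2}
=\frac4\pi(1+\frac38\lambda_\ell^{-2}+\cdots)$, and their frequencies have
density $\frac12(1-\frac18\lambda^{-2}+\cdots)$. The product of these,
multiplied by $\frac\pi2$, is $1+\frac14\lambda^{-2}+\cdots$.
\end{example}

\subsection{Proof of Proposition~\ref{prop:N}}

For $\beta\in C^\infty(\pM)$, let $W\beta=-\chi(r)\,r\,\beta$ on the collar,
extended by zero. This function vanishes on $\pM$, and $d_nW\beta=\beta$.
Then $v(s)=W\phi-R_N(s)(\Delta+s^2)W\phi$ solves $(\Delta+s^2)v=0$ with
$d_nv=\phi$, and it grows polynomially in every $H^k$. Green's formula gives
$\langle v(s),v_j\rangle_M=\langle\phi,\omega_j\rangle/(s^2+\mu_j^2)$, so by
Lemma~\ref{lem:I}(i),
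$$I_\lambda[sv]=\frac\pi2\sum_j
\big(\rho(\lambda-\mu_j)+\rho(\lambda+\mu_j)\big)
\langle\phi,\omega_j\rangle v_j .$$
Since $\langle\phi,\omega_j\rangle=(1+\mu_j^2)\langle v(1),v_j\rangle_M$,
the bound \eqref{eq:mult} shows that the series converges in $C^\infty$, and
that the terms with $\rho(\lambda+\mu_j)$ contribute
$O(\lambda^{-\infty})\|v(1)\|_0$. Hence
\begin{equation}\label{eq:KN}
K^N_\lambda\phi=I_\lambda[sv|_{\pM}]+O(\lambda^{-\infty}).
\end{equation}

Now solve \eqref{eq:transport} with the boundary values $a_0=\phi$ and
$a_m=\partial_ra_{m-1}$ for $m\ge1$. The function \eqref{eq:U} then
satisfies $d_nU=s\phi-s^{-J}\beta$, where $\beta=\partial_ra_J|_{\pM}$. So
$V=U+s^{-J}W\beta$ has $d_nV=s\phi$ and $V|_{\pM}=U|_{\pM}$. The added term
changes $E_1$ by $O(|s|^{2-J})$ in every $H^k$, and
$sv-V=-R_N(s)(E_1+E_2)$. As in Step 3, we may replace $sv$ by $V$ in
\eqref{eq:KN} with an error $O(\lambda^{2k+2-J})$. By \eqref{eq:moments},
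$$K^N_\lambda\phi\sim\sum_{m\ge0}(-1)^m\lambda^{-2m}\,a_{2m}|_{\pM}.$$
On $\pM$ we have $a_1=-\frac12\kappa\phi$, and therefore, by
\eqref{eq:transport} and \eqref{eq:a0},
$$a_2=\partial_ra_1=-\tfrac12(\kappa a_1+\Delta a_0)
=-\tfrac12\big(\Delta_{\pM}+q-\tfrac12\kappa^2\big)\phi .$$
This proves the proposition.\qed

\section{Proof of Theorem~\ref{thm:sc}}\label{sec:semiclassical}

Put $\lambda=1/h$ and $\gamma=(1-|\eta|^2)^{1/2}$, and let $K_\lambda$ be
either $K^D_\lambda$ or $K^N_\lambda$.

\subsection{Reduction to plane waves}

Taking the adjoint of $K_\lambda$ replaces $\rho$ by $\bar\rho$, which
satisfies the same hypotheses. So it is enough to treat $K_\lambda A_h$.
Call an operator negligible if its kernel is $O(h^\infty)$ in $C^\infty$.
The formulas for $K_\lambda\phi$ in terms of $w$ and $v(1)$, together with
\eqref{eq:mult}, give
$\|K_\lambda\phi\|_{C^l}\le C\lambda^{C_l}\|\phi\|_{C^2}$. Hence $K_\lambda$
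composed with a negligible operator on its right is negligible.

Fix a finite atlas of $\pM$ and a partition of unity. Modulo negligible
operators, $A_h$ is a finite sum of operators with kernels
\begin{equation}\label{eq:A}
(2\pi h)^{1-n}\,\tilde\chi(y')\int
e^{i(y-y')\cdot\eta/h}a(y,\eta;h)\,d\eta ;
\end{equation}
see \cite[Chapter 14]{Zw}. Here $a$ is bounded in $C^\infty$ and supported
in $Z=\{y\in Y,\ |\eta|\le1-\varepsilon_1\}$, the set $Y$ is a fixed compact
subset of a chart, and $\tilde\chi$ is a cutoff equal to $1$ near $Y$. For
$\phi=e^{i\lambda y\cdot\eta}a(y,\eta;h)$ we shall show that
\begin{equation}\label{eq:test}
K_\lambda\phi=e^{i\lambda y\cdot\eta}\sum_{m=0}^Jh^mc_m+O(h^{J-C_l})
\quad\text{in }C^l(\pM),
\end{equation}
uniformly in $\eta$. The $c_m$ will be bounded in $C^\infty$ and supported
in $Z$, and neither $c_m$ nor $C_l$ will depend on $J$. Moreover
$c_0=\gamma a$ in the Dirichlet case, and $c_0=\gamma^{-1}a$ in the Neumann
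case. Integrating \eqref{eq:test} in $\eta$ shows that, modulo a negligible
operator, composition with $K_\lambda$ replaces $a$ in \eqref{eq:A} by an
asymptotic sum of the $h^mc_m$. So \eqref{eq:test} implies the theorem.

\subsection{Oblique rays}

Formulas \eqref{eq:KD} and \eqref{eq:KN} hold uniformly for these $\phi$,
because $\|w\|_k$ and $\|v(1)\|_0$ grow polynomially in $\lambda$. We
compute the contributions of $I^+_\lambda$ and $I^-_\lambda$ separately.
Fix a sign and write $s=\zeta\pm i\lambda$.

For $(y,\eta)$ near $Z$, consider the unit speed geodesic that leaves $y$
with covector $\mp\eta\cdot dy+\gamma\,dr$. These rays are uniformly
transversal to $\pM$. By the inverse function theorem and compactness,
there is $\delta'\in(0,\delta)$, depending only on $M$, the atlas and
$\varepsilon_1$, with the following property. For each $\eta$, the arc
length $\tau\in[0,\delta')$ and the starting point $y$ are coordinates on
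the region swept out by the rays. They depend smoothly on $\eta$, and the
region meets $\pM$ only at $\tau=0$. We require
$\epsilon<\epsilon'<\delta'$, and choose $\chi$ as before with support in
$[0,\delta')$.

In these coordinates put $S=\tau\mp y\cdot\eta$. By the Gauss lemma,
$g(\partial_\tau,\partial_{y_i})$ is constant along each ray, so it equals
$\mp\eta_i$. Thus $\nabla S=\partial_\tau$. It follows that $|\nabla S|=1$
and $\nabla S\cdot\nabla\tau=1$, and that $\partial_rS=\gamma$ on $\pM$.
With
$$\Phi=\pm i\lambda S+\zeta\tau=s\tau-i\lambda y\cdot\eta,$$
we obtain
\begin{align*}
(\Delta+s^2)(e^{-\Phi}b)&=e^{-\Phi}(\pm i\lambda\,T'b+Q_\zeta b),\\
d_n(e^{-\Phi}b)&=e^{i\lambda y\cdot\eta}(\pm i\lambda\gamma b+B_\zeta b)|_{\pM},
\end{align*}
where $T'=2\partial_\tau-\Delta S$, $B_\zeta=\zeta(\partial_r\tau)-\partial_r$
and
$$Q_\zeta=\Delta+\zeta(2\nabla\tau\cdot\nabla-\Delta\tau)
+\zeta^2(1-|\nabla\tau|^2).$$
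Solve $T'b_0=0$ and $T'b_m=-Q_\zeta b_{m-1}$ along the rays. For $m\ge1$,
the boundary values are
$$\begin{cases}
b_0=a,\quad b_m=0&\text{(Dirichlet)},\\
b_0=\gamma^{-1}a,\quad b_m=-\gamma^{-1}B_\zeta b_{m-1}&\text{(Neumann)}.
\end{cases}$$
Each $b_m=b_m^\pm$ is a polynomial in $\zeta$, supported on the rays that
start in $\supp a(\cdot,\eta)$. So
$$U=\chi(\tau)\,e^{-\Phi}\sum_{m=0}^J(\pm i\lambda)^{-m}b_m$$
extends by zero to a smooth function on $M$. In the Dirichlet case,
$U|_{\pM}=\phi$. In the Neumann case, $d_nU=\pm i\lambda\phi+\beta$ with
$\beta=(\pm i\lambda)^{-J}e^{i\lambda y\cdot\eta}B_\zeta b_J|_{\pM}$. We
then subtract $W\beta$ from $U$, so that $d_nU=\pm i\lambda\phi$ and the
boundary value is unchanged.

As in Step 2, $(\Delta+s^2)U=E_1+E_2$, where $E_2$ is the term containing
$[\Delta,\chi(\tau)]$. Both are holomorphic in $\zeta$, and for
$\re\zeta\ge1$,
$$\|E_1\|_k\le C\lambda^{k+2-J}|\zeta|^p,\qquad
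\|E_2\|_k\le C_\lambda|\zeta|^pe^{-\epsilon'\re\zeta},$$
with $p$ depending on $k$ and $J$. The difference $u-U$, respectively
$\pm i\lambda v-U$, equals $-R_B(s)(E_1+E_2)$. The proof of
Lemma~\ref{lem:I}(iii) applies to $I^\pm_\lambda$ separately, so $E_2$
contributes nothing. By \eqref{eq:PW}, \eqref{eq:res} and
$|s|\le2\lambda|\zeta|$, the contribution of $E_1$ is
$O(\lambda^{2k+2-J})$ in $H^k$.

It remains to evaluate $I^\pm_\lambda[s^{-1}d_nU]$ and
$I^\pm_\lambda[(\pm i\lambda)^{-1}sU|_{\pM}]$ by \eqref{eq:moments}. Adding
the two signs gives, up to $O(\lambda^{2k+2-J})$ in $C^l$,
\begin{align*}
K^D_\lambda\phi&=e^{i\lambda y\cdot\eta}\Big(\gamma a+\frac12\sum_\pm
\sum_{m=0}^J(\pm i\lambda)^{-m-1}B_0b^\pm_m\Big)\Big|_{\pM,\ \zeta=0},\\
K^N_\lambda\phi&=e^{i\lambda y\cdot\eta}\Big(\gamma^{-1}a+\frac12\sum_\pm
\sum_{m=1}^J(\pm i\lambda)^{-m}b^\pm_m\Big)\Big|_{\pM,\ \zeta=0}.
\end{align*}
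This is \eqref{eq:test}, and Theorem~\ref{thm:sc} follows.\qed

\end{document}
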